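# Critical slowing down of mean-field spin glasses from the statics, without a scaling ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium mean-field dynamics of Ising spin glasses obeys no closed equation. We reduce it, with a controlled remainder, to one equation whose coefficients are static. The reduction holds at any temperature and for any value of the correlation. From it we prove the critical decay law, the von Schweidler law and the divergence of the relaxation time, with the exponents given by the replica ratio $\lambda=w_2/w_1$. Neither power laws nor a separation of time scales are assumed. At $\lambda=1$ we obtain the logarithmic decay and its amplitude at singularities of every order. The results cover the Ising $p$-spin models, the Sherrington-Kirkpatrick model along the whole de Almeida-Thouless line, and the schematic mode coupling equations.

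---

Near the dynamic transition of a mean-field glass, the correlation $C(t)$ is expected to approach a plateau $q$ as $t^{-a}$ and to leave it as $t^{b}$. In mode coupling theory (MCT) [1] both exponents follow from one number,

$$\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}=\frac{\Gamma^2(1+b)}{\Gamma(1+2b)}=\lambda . \tag{1}$$

Caltagirone *et al.* [2] identified $\lambda$ with the ratio $w_2/w_1$ of two cubic vertices of the replicated Gibbs free energy. Parisi and Rizzo [3] derived this rule in the superfield formalism. Leuzzi and Rizzo [4] extended it to the cusp at $\lambda=1$, where quartic vertices fix a logarithmic decay of the kind known in MCT [5].

These derivations make two assumptions. The dynamic vertices are replaced by their limit for infinitely fast microscopic motion, although a critical spectrum has no gap between fast and slow modes. A power or logarithmic law is then inserted, and its time scales are found by matching.

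For the closed MCT equations, existence, complete monotonicity and the long-time limit are established [6], but we know of no proof that the solution follows the laws (1). For Glauber dynamics of the zero-field Sherrington-Kirkpatrick (SK) model, Szamel [7] obtains $a=1/2$ by assuming a power law. Recent theorems on critical mixing [8] concern the same point, where $\lambda=0$.

Here we remove both assumptions for Ising models with Gaussian couplings. We also extend the link between statics and dynamics from one number at the critical point to a function of the overlap. Our starting point is the standard $N\to\infty$ single-spin process, whose cavity derivation we do not reprove.

***Static definitions.*** Consider $N$ Ising spins in a field $h$, with a centered Gaussian Hamiltonian of covariance $NR(\sigma\cdot\sigma'/N)$. Here $R$ is a polynomial with nonnegative coefficients and $R(0)=R'(0)=0$.

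Let $q_0=\overline{\tanh^2\zeta}$ be the replica symmetric overlap, where $\zeta$ is Gaussian with mean $\beta h$ and variance $\beta^2R'(q_0)$. For $h=0$ we take $q_0=0$. Put

$$F(x)=\beta^2[R'(x)-R'(q_0)].$$

Draw $s=\pm1$ with weight $e^{\zeta s}$, and set $X=\zeta+\Lambda s+\sqrt\Lambda\,\mathcal N$ with $\mathcal N$ standard normal. We write $\langle\cdot\rangle_\Lambda$ for the average over $X$. It is the $n=0$ average of Ref. [2] when $\Lambda=0$, and the $n=1$ average when $h=0$.

Given $X$, the cumulants of $s$ are $\kappa_1=\tanh X$, $\kappa_2=\kappa_1'$ and $\kappa_3=\kappa_1''$. Let $Q(\Lambda)=\langle\kappa_1^2\rangle_\Lambda$. The identity $\partial_\Lambda\langle f\rangle=\langle f''/2+\kappa_1f'\rangle$ gives

$$Q'=\langle\kappa_2^2\rangle,\qquad Q''=\langle\kappa_3^2-2\kappa_2^3\rangle. \tag{2}$$

We need two static functions on $[q_0,1]$:

$$\Delta(x)=x-Q(F(x)),\qquad B(x)=\tfrac12F''(x)\langle\kappa_2^2\rangle_{F(x)}+\tfrac12F'(x)^2\langle\kappa_3^2\rangle_{F(x)}. \tag{3}$$

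Let $q$ be the largest zero of $\Delta$. The system is *critical* if $\Delta'(q)=0$, that is, if the replicon $1-F'\langle\kappa_2^2\rangle$ vanishes. Up to a common factor, the cubic vertices at $q$ are

$$w_1=F'^3\langle\kappa_2^3\rangle,\qquad w_2=\tfrac12F''+\tfrac12F'^3\langle\kappa_3^2\rangle. \tag{4}$$

Put $\lambda=w_2/w_1$. At criticality Eq. (2) gives $B(q)=w_2/F'$ and $\Delta''(q)=2(w_1-w_2)/F'$. Since $\Delta>0$ above $q$, we have $0\le\lambda\le1$. For $\lambda>0$ define

$$\rho=\frac{\Delta''(q)}{2B(q)}=\frac1\lambda-1. \tag{5}$$

***The dynamics.*** The effective spin starts with weight $e^{\zeta s}$ and flips at rate $W(sh_{\rm loc})$. We require $W$ to be continuous, with

$$W(x)=e^{-2x}W(-x),\qquad 0<W_-\le W(x)+W(-x)\le W_+ .$$

Both the heat-bath and the Metropolis rule qualify. The local field is (see [7] for the SK case)

$$h_{\rm loc}(t)=\zeta+\eta(t)+m(t)s(0)-\int_0^t\dot m(t-t')s(t')\,dt', \tag{6}$$

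where $\eta$ is centered Gaussian with covariance $m(|t-t'|)$. Self-consistency requires $m=F(C)$, where $C(t)$ is the mean of $s(0)s(t)$.

Detailed balance makes equilibrium correlations completely monotone (CM), that is, positive mixtures of exponentials $e^{-\gamma t}$ with $\gamma\ge0$. Our results hold for every solution with $C-q_0$ CM. Such solutions exist, as shown below.

***Main results.*** Write $E_zf=z\int_0^\infty e^{-zt}f(t)\,dt$, and let ${\rm Var}_z$ be the variance under this average. Positive constants $c,K$ may change from line to line, and $f\asymp g$ means $cg\le f\le Kg$.

**Theorem 1 (static reduction).** *Let $S=E_zC$ and $V={\rm Var}_zC$. For all $z>0$,*

$$\Delta(S)\ge c\min(z,1), \tag{7}$$

$$\Delta(S)=B(S)\,V+O\big(z+E_z|C-S|^3\big). \tag{8}$$

*The constants are uniform for bounded $\beta$ and $h$. Moreover $C(\infty)=q$.*

**Theorem 2 (critical decay).** *Suppose the system is critical, and let $t\to\infty$.*

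*(i) If $0<\lambda<1$, then $t^a[C(t)-q]$ has a finite positive limit, where $a\in(0,1/2)$ solves Eq. (1).*

*(ii) If $\lambda=1$ and $\Delta(q+x)\sim\nu x^k$ with $\nu>0$ and $k\ge3$, then*

$$C(t)-q\sim\left[\frac{2\pi^2B(q)}{3(k-2)^2\,\nu\,\ln^2t}\right]^{1/(k-2)}. \tag{9}$$

*(iii) If $\lambda=0$, then $C(t)-q\asymp t^{-1/2}$.*

**Theorem 3 (two-step relaxation).** *Let $h=0$. Suppose the system is critical at $\beta_d$, with $q>0$ and $1/2<\lambda<1$. For $\beta^2=(1-\varepsilon)\beta_d^2$ put*

$$t_\beta=\varepsilon^{-1/(2a)},\qquad \tau=\varepsilon^{-1/(2a)-1/(2b)}.$$

*Then, uniformly for small $\varepsilon>0$,*

$$C(t)-q\asymp t^{-a}\quad(1\le t\le ct_\beta),\qquad q-C(t)\asymp(t/\tau)^b\quad(Kt_\beta\le t\le\tau). \tag{10}$$

*If $q'<q$ and $\Delta>0$ on $[q',q)$ at $\beta_d$, the time at which $C=q'$ is $\asymp\tau$.*

***Proof of the static reduction.*** We show that for *any* CM kernel with $m(0)\le F(1)$ and finite $\dot m(0)$, the process (6) obeys

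$$S\ge Q(E_zm)+c\min(z,1), \tag{11}$$

$$S=Q(E_zm)+\tfrac12\langle\kappa_3^2\rangle_{E_zm}{\rm Var}_zm+O\big(z+E_z|m-E_zm|^3\big). \tag{12}$$

For $m=F(C)$, Jensen's inequality turns (11) into (7), and Taylor expansion of $F$ about $S$ turns (12) into (8). Letting $z\to0$ in (8) shows that $C(\infty)$ is a zero of $\Delta$. By (7), $S$ crosses no zero as it decreases from $S(\infty)=1$. Hence $C(\infty)=q$.

*1. Variational principle.* The density of a spin path is a Gaussian average of a bounded continuous functional of $\eta$ and $m$. So $C$ depends continuously on $m$, and it suffices to treat finite sums $m(t)=v\cdot e^{-\Omega t}v$, with $\Omega={\rm diag}(\gamma_j)$.

The process then has a reversible Markov representation, also used in [7]. It has $h_{\rm loc}=\zeta+v\cdot y$, where $y$ has drift $-\Omega(y-sv)$ and diffusion matrix $\Omega$. In equilibrium $\xi=y-sv$ is standard Gaussian and independent of $s$. Given $y$, the spin has weight $e^{sh_{\rm loc}}$.

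Reversibility shows that the self-consistency map preserves the compact convex set of functions with $C-q_0$ CM, $C(0)=1$ and $|\dot C|\le W_+$. Schauder's theorem therefore gives a solution.

Let $(\cdot,\cdot)$ be the equilibrium scalar product, including the average over $\zeta$. Let $\Pi$ be the conditional expectation given $(\zeta,y)$. The generator is $-(L_y+L_s)$. Here $L_y$ is the Ornstein-Uhlenbeck operator in $\xi$ at fixed $s$, and $W_-(1-\Pi)\le L_s\le W_+(1-\Pi)$. Define

$$\mathcal R=(1+L_y/z)^{-1}=E_ze^{-tL_y},\qquad\|f\|_*^2=(f,\mathcal R^{-1}f).$$

Then

$$S=\sup_f\big[\,2(s,f)-\|f\|_*^2-(f,L_sf)/z\,\big]. \tag{13}$$

*2. Proof of (11).* Let $\tilde v=(1+\Omega/z)^{-1}v$, $\alpha_1=|\tilde v|^2$ and $\alpha_2=\tilde v\cdot\Omega\tilde v/z$. Then $\alpha_1+\alpha_2=\tilde v\cdot v=E_zm$. Take for $f$ the average over $\mathcal N$ of $\tanh(\zeta+\tilde v\cdot y+\sqrt{\alpha_2}\,\mathcal N)$. It satisfies $L_sf=0$ and $(s,f)=Q(E_zm)$.

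Expand $f=\sum_nc_n\,{:}(\tilde v\cdot\xi)^n{:}/n!$ in Wick powers [9]. The coefficient $c_n$ is the mean of $\kappa_{n+1}(X)$ at $\Lambda=E_zm$, given $\zeta$ and $s$. Therefore

$$\|f\|_*^2=\sum_n\frac{\|c_n\|^2}{n!}\big(\alpha_1^n+n\alpha_1^{n-1}\alpha_2\big)\le\sum_n\frac{\|c_n\|^2}{n!}(E_zm)^n=Q(E_zm).$$

The bracket in (13) is thus at least $Q(E_zm)$. Adding the optimal multiple of $s$ to $f$ raises it by at least $[1-Q(E_zm)]^2z/(z+W_+)$. This proves (11).

*3. Two-sided bound.* Suppose $\Pi\psi=\Pi s$. For any $f$,

$$2(s-\psi,f)-(f,L_sf)/z\le z\|s-\psi\|^2/W_- ,$$

and the left side vanishes if $f=\Pi f$. So Eq. (13) gives, for every $f=\Pi f$,

$$-\|f-\mathcal R\psi\|_*^2\le S-(\psi,\mathcal R\psi)\le z\|s-\psi\|^2/W_-. \tag{14}$$

To construct $\psi$ and $f$, call a mode slow if $\gamma_j\le z$ and fast otherwise. No gap is needed. Split $v=v_{\rm s}+v_{\rm f}$ accordingly, and put

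$$\Lambda=|v_{\rm s}|^2,\qquad \ell(t)=\Lambda-v_{\rm s}\cdot e^{-\Omega t}v_{\rm s},\qquad m_{\rm f}(t)=v_{\rm f}\cdot e^{-\Omega t}v_{\rm f},$$

$$d=m-\Lambda=m_{\rm f}-\ell,\qquad D=E_zd,\qquad \mathcal E=m_{\rm f}+\ell+|D|.$$

The increment $m(t)-m(t+1/z)$ is at least $c\,m_{\rm f}(t)$ for all $t$. It is also at least $c\,\dot\ell(0)/z$ for $t\le1/z$. Its third moment under $E_z$ is at most $KE_z|m-E_zm|^3$. Since $\ell(t)\le t\dot\ell(0)$, it follows that

$$E_z\mathcal E^3\le KE_z|m-E_zm|^3. \tag{15}$$

Set

$$X=\zeta+v_{\rm s}\cdot y,\qquad U_t=v_{\rm s}\cdot(e^{-\Omega t}-1)\xi,\qquad Z_t=v_{\rm f}\cdot e^{-\Omega t}\xi .$$

The variance of $U_t$ is at most $\ell(t)$. On functions of $(s,X)$, the operator $P_t=e^{-tL_y}$ replaces $X$ by $X+U_t+\sqrt{\ell(2t)}\,\mathcal N$ and averages over $\mathcal N$. On the fast modes it sends ${:}Z_0^n{:}$ to ${:}Z_t^n{:}$.

*4. Choice of $\psi$.* For an entire function $\varphi$, consider the mean at fixed $X$ of

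$$(s-\kappa_1)\varphi(s)-\kappa_2\varphi'(s)-\tfrac12\kappa_3\varphi''(s).$$

It vanishes on quadratic polynomials. Expand $\varphi$ in a Taylor series about an independent copy of $s$, and average over that copy. This gives, at fixed $X$,

$${\rm mean}\,[(s-\kappa_1)\varphi(s)]=\sum_{n\ge1}{\rm mean}\,[\chi_n\varphi^{(n)}(s)], \tag{16}$$

with $\chi_1=\kappa_2$, $\chi_2=\kappa_3/2$ and $|\chi_n(s,X)|\le Kn^22^n/n!$. Define

$$\psi=\sum_{n\ge0}\psi_n\,{:}Z_0^n{:},\qquad\psi_0=\kappa_1+D\kappa_2(s-\kappa_1),\qquad\psi_n=(1-D\kappa_2)\chi_n\quad(n\ge1).$$

The norm of $\psi$ is bounded. To check that $\Pi\psi=\Pi s$, take any $f(y)$ and fix the slow components of $y$. Let $\varphi(u)$ be the average of $f$ when the fast components are $uv_{\rm f}+\xi_{\rm f}$. The fast average of $f\,{:}Z_0^n{:}$ is $\varphi^{(n)}(s)$, so (16) gives $(\psi,f)=(s,f)$.

Next,

$$(\psi,\mathcal R\psi)=E_z\sum_nn!\,m_{\rm f}^n\,(\psi_n,P_t\psi_n).$$

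For $n\le2$, differentiation with respect to the Gaussian covariance gives

$$(\psi_n,P_t\psi_n)=\|\psi_n\|^2-\ell\|\partial_X\psi_n\|^2+\tfrac12\ell^2\|\partial_X^2\psi_n\|^2+O(\ell^3).$$

Up to $O(\mathcal E^3)$, and with averages taken at $\Lambda$, the first three terms of the sum are

$$\begin{aligned}
n=0:&\quad Q+D^2\langle\kappa_2^3\rangle-\ell\langle\kappa_2^2-2D\kappa_2^3\rangle+\tfrac12\ell^2\langle\kappa_3^2\rangle,\\
n=1:&\quad m_{\rm f}\langle\kappa_2^2-2D\kappa_2^3\rangle-m_{\rm f}\,\ell\,\langle\kappa_3^2\rangle,\\
n=2:&\quad \tfrac12m_{\rm f}^2\langle\kappa_3^2\rangle.
\end{aligned}$$

The remaining terms add up to $O(m_{\rm f}^3)$. Summing and using (2),

$$(\psi,\mathcal R\psi)=Q(\Lambda+D)+\tfrac12\langle\kappa_3^2\rangle_{\Lambda+D}{\rm Var}_zm+O(E_z\mathcal E^3), \tag{17}$$

where $\Lambda+D=E_zm$.

*5. Choice of $f$.* The variable

$$\mathcal Y_t=v\cdot e^{-\Omega t}y-v_{\rm s}\cdot y=s\,d(t)+U_t+Z_t$$

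depends on $y$ only. Hence $f=\Pi f$ for

$$f=\kappa_1-D\kappa_1\kappa_2+E_z\big[\kappa_2\mathcal Y_t+\tfrac12\kappa_3(\mathcal Y_t^2-d(2t))\big].$$

Since $Z_t$ has variance $m_{\rm f}(2t)$, we can write $f=\sum_{n\le2}E_z[f_n\,{:}Z_t^n{:}]$, with

$$f_0=\psi_0+\kappa_2U_t+\tfrac12\kappa_3[(U_t+sd)^2+\ell(2t)],\qquad f_1=\kappa_2+\kappa_3(U_t+sd),\qquad f_2=\tfrac12\kappa_3.$$

Let $r_n=f_n-P_t\psi_n$ and $\|r\|_1^2=\|r\|^2+\|\nabla_\xi r\|^2$. Taylor's formula for $P_t\psi_n$, together with its first derivatives in $X$ and $U_t$, gives $\|r_n\|_1^2\le K\mathcal E^{3-n}$.

Expand ${:}Z_t^n{:}=\sum_jb_je^{-\omega_jt}e_j$ in orthonormal fast eigenfunctions of $L_y$, with eigenvalues $\omega_j$. Then $\sum_jb_j^2e^{-\omega_jt}=n!\,m_{\rm f}(t)^n$. Because the slow rates are at most $z$,

$$\big\|E_z[r_n\,{:}Z_t^n{:}]\big\|_*^2\le\sum_jb_j^2\Big(1+\frac{\omega_j}z\Big)\big\|E_z[r_ne^{-\omega_jt}]\big\|_1^2\le n!\,E_z\big[m_{\rm f}^n\|r_n\|_1^2\big].$$

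The last step is the Cauchy-Schwarz inequality, with $E_ze^{-\omega_jt}=(1+\omega_j/z)^{-1}$. The terms $n\ge3$ of $\mathcal R\psi$ have squared $*$-norm $O(E_zm_{\rm f}^3)$. Thus $\|f-\mathcal R\psi\|_*^2\le KE_z\mathcal E^3$, and Eqs. (14), (15) and (17) prove (12). ∎

***A comparison principle.*** From here on we use only (7), (8), complete monotonicity and the bound on $\dot C$. Write

$$g=C-q={\rm const}+\int_{\gamma>0}e^{-\gamma t}d\mu(\gamma),\qquad G(z)=E_zg,\qquad J(z)=zG'(z)=\int\frac{z\gamma}{(z+\gamma)^2}\,d\mu .$$

The following bounds hold for each exponential, and hence for $g$:

$$\begin{gathered}
J(z)\le2[G(2z)-G(z)],\qquad E_z|g-G|\le4J,\\
G-KJ\le g(1/z)\le G,\qquad|\dot g(1/z)|\le KzJ.
\end{gathered} \tag{18}$$

Fix $\delta\in(0,1]$ with $(2+\delta)a<1$. Suppose $|G(z')|\le\omega\,(z'/z)^a$ for all $z'\ge z$. Then (18) and convexity give $|g(t)|\le K\omega[(zt)^{-a}+zt]$. Since $|g-G|\le1$,

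$$E_z|g-G|^3\le E_z|g-G|^{2+\delta}\le K\omega^{2+\delta}. \tag{19}$$

Now let $\phi$ be a comparison function with $-\dot\phi$ CM, spectral measure $\mu_\phi$, and $\Phi(z)=E_z\phi$. For any $f$,

$${\rm Cov}_z(e^{-\gamma t},f)=\frac z{z+\gamma}(E_{z+\gamma}f-E_zf).$$

Apply this to ${\rm Cov}_z(g+\phi,g-\phi)$. At a point where $G(z)=\Phi(z)$, we find

$$V-{\rm Var}_z\phi=\int(d\mu+d\mu_\phi)\,\frac z{z+\gamma}\,[G-\Phi](z+\gamma). \tag{20}$$

The measure is positive. So if $G\le\Phi$ on $[z,\infty)$ with contact at $z$, then $V\le{\rm Var}_z\phi$. The same holds with both inequalities reversed.

For a quantitative version, take $\phi=(1+t)^{-a}$ or $\phi=-t^b$ with $0<b<1$, and put $u=G/\Phi$. Write (20) for the function $u(z)\phi$, restrict the integral to $z+\gamma\le Y$, and divide by $G(z)^2$. Call the result $N_Y(z)$. In particular,

$$N_\infty=V/G^2-{\rm Var}_z\phi/\Phi^2 .$$

**Lemma.** *There are constants $c_0,A$, depending only on $\phi$, with the following property. Let $0<z_-<z_+\le\min(1,Y/3)$ and $u>0$ on $[z_-,Y]$. Suppose that on $[z_-,z_+]$*

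$$|N_Y(z)|\le\theta(2z)-\theta(z)\le c_0,$$

*with $\theta$ continuous and strictly increasing. Put $\Theta=\theta(2z_+)-\theta(z_-)$. Then on $[z_-,z_+]$*

$$e^{-A\Theta}\inf_{[z_+,Y]}u\le u\le e^{A\Theta}\sup_{[z_+,Y]}u.$$

*Proof.* Hold $\theta$ constant above $2z_+$. If the upper bound fails, $ue^{A\theta}$ attains its maximum at some $z\le z_+$. The integrand of $N_Y(z)$ then has one sign.

Keep only the part due to $\mu_\phi$ with $z\le\gamma\le2z$. Its density is proportional to $\gamma^{a-1}e^{-\gamma}$ or to $\gamma^{-1-b}$. This gives $|N_Y(z)|\ge c(1-e^{-Ax})$, where $x=\theta(2z)-\theta(z)$. With $c_0=c/2$ and $A=2/c$, this exceeds $x$, a contradiction. The lower bound follows in the same way from a minimum of $ue^{-A\theta}$. ∎

***Proof of the critical decay.*** Here $g\ge0$ and $g(\infty)=0$. Criticality and (7) give $G^2\ge cz$ for small $z$. A square integrable $g$ would have $G=o(\sqrt z)$. So $g$ is not square integrable, and $z=o(E_zg^2)$.

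For any fixed $t_1$,

$$E_z|g-G|^3\le zt_1+[g(t_1)+G]\,V. \tag{21}$$

If $\lambda>0$, Eqs. (5) and (8) therefore imply $V/G^2\to\rho$.

Compare with $\phi=(1+t)^{-\alpha}$, where $0<\alpha<1/2$. As $z\to0$,

$${\rm Var}_z\phi/\Phi^2\to\Gamma(1-2\alpha)/\Gamma^2(1-\alpha)-1 .$$

This limit increases with $\alpha$ and equals $\rho$ at $\alpha=a$. If $G/\Phi$ is unbounded, apply (20) at its successive records as $z\to0$, in the manner of Pólya peaks [10]. This gives $\alpha\ge a$. If $\inf G/\Phi=0$, the same argument gives $\alpha\le a$. Hence

$$G=z^{a+o(1)},$$

with $a=0$ when $\lambda=1$.

We shall use Karamata's theorem [10]. If $g$ is positive and monotone, and $G\sim\Gamma(1-a)z^aL(1/z)$ with $L$ slowly varying, then $g\sim t^{-a}L(t)$.

*Case (i).* Take $\phi=(1+t)^{-a}$, for which ${\rm Var}_z\phi/\Phi^2=\rho+O(z^{1-2a})$. Equation (19) holds with $\omega=z^{a-o(1)}$. With (8) it gives $N_\infty=O(z^{\delta'})$, where $\delta'=a\delta/2$. The Lemma then yields $u\asymp1$.

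It remains to show that $u$ converges. Since $\mu((0,\gamma])\le2G(\gamma)\le K\gamma^a$, we have

$$|N_\infty-N_Y|\le K(z/Y)^{1-2a}\qquad(3z\le Y\le1).$$

So the Lemma applies with $\theta=K(z/Y)^{\delta'}$ and $Y=Mz_+$, for $M$ large. It gives

$$\limsup_{z\to0}u\le e^{KM^{-\delta'}}\sup_{[z_+,Mz_+]}u. \tag{22}$$

Let $z_+\to0$ along a sequence on which $u(z_+)\to u_-=\liminf u$. The negative part of the integrand of $N_\infty(z_+)$ contributes $o(1)$. This follows from the tail bound, the definition of $u_-$, and the boundedness of the total weight $E_z[(g+u\phi)\phi]/G^2$.

Since $N_\infty\to0$, the positive part also contributes $o(1)$. The measure $\mu_\phi$ has a positive density and $zu'$ is bounded, so $u\to u_-$ uniformly on $[z_+,Mz_+]$. Letting $M\to\infty$ in (22) proves that $u$ converges. Karamata's theorem gives (i).

*Case (ii).* Now $z=o(G^k)$, so (8) and (21) give $V/G^k\to\nu/B(q)$. Let $\alpha=2/(k-2)$ and $\phi=A_1[\ln(M+t/t_0)]^{-\alpha}$, which is CM for $M>1$. We have ${\rm Var}_z\ln t=\pi^2/6$. Hence, as $zt_0\to0$,

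$$\Phi\sim A_1|\ln zt_0|^{-\alpha},\qquad\frac{{\rm Var}_z\phi}{\Phi^k}\to\frac\nu{B(q)}\Big(\frac{A_*}{A_1}\Big)^{k-2},\qquad A_*^{k-2}=\frac{\pi^2\alpha^2B(q)}{6\nu}.$$

For $A_1>A_*$, choose $M$ so that $\phi(0)>1$. Suppose $G$ met $\Phi$ for arbitrarily large $t_0$. The largest contact point $z$ would tend to zero. So would $zt_0$, because $\Phi(z)=G(z)\to0$. Then (20) would force $A_1\le A_*$. Thus $G<\Phi$ everywhere for some $t_0$.

For $A_1<A_*$, choose $M$ so that $\phi(0)<G(1)$, and let $t_0\to0$. The same argument gives $G>\Phi$ everywhere for some $t_0$. Hence $G\sim A_*|\ln z|^{-\alpha}$, which gives (9).

*Case (iii).* Since $B(q)=0$ and $\Delta''(q)>0$, Eq. (8) gives $G^2\le K(z+E_zg^3)$. Suppose $u=G/\sqrt z$ is unbounded. At its records, (18) gives $g(t)\le u/\sqrt t$ for $t\le1/z$. By dominated convergence,

$$E_zg^3\le G^3+zu^2\int_0^\infty\min\{g(u^2t),t^{-1/2}\}^3dt=o(G^2).$$

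Also $z=o(G^2)$ at these points, a contradiction. So $G\asymp\sqrt z$, and (18) gives the upper bound on $g$. The lower bound follows from

$$G(z)\le z\int_0^tg_+(t')\,dt'+g_+(t),\qquad g_+=\max(g,0), \tag{23}$$

on taking $zt$ to be a small constant. ∎

***Proof of the two-step relaxation.*** Keep $q$ at its critical value. Put $z_\beta=1/t_\beta$ and $\omega=|G|+\sqrt\varepsilon$. For small $\omega$, Eq. (8) reads

$$V=\rho\,G^2+\varepsilon F(q)/w_2+O\big(z+\omega^3+E_z|g-G|^3\big). \tag{24}$$

It suffices to prove the bounds along a subsequence of any sequence $\varepsilon\to0$. We may therefore assume that $C$ converges locally uniformly. The limit obeys (7) and (8) at $\beta_d$, so Theorem 2 applies to it.

*1. Approach to the plateau.* Take $\phi=(1+t)^{-a}$. There is a constant $u_*$ such that, for any fixed $z_+$ and small $\varepsilon$, $u\in[1/u_*,u_*]$ on $[z_+,\infty)$.

As long as $z\ge z_\beta$ and $u\in[1/(2u_*),2u_*]$ on $[z,\infty)$, Eqs. (19) and (24) give

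$$|N_\infty(z)|\le K(z^{a\delta}+\varepsilon z^{-2a}).$$

Apply the Lemma with $\theta=K(z^{a\delta}-\varepsilon z^{-2a})$ and $z_-\ge z_1=Mz_\beta$. For $z_+$ small and $M$ large we have $e^{A\Theta}\le3/2$, so $u$ cannot leave the larger interval. Thus $G\asymp z^a$ on $[z_1,1]$.

*2. Crossing.* For $z\le z_1$, step 1 and the monotonicity of $G$ give $|G(z')|\le K\omega(z)(z'/z)^a$ for all $z'\ge z$. Also $z\le K\omega^{2+\delta}$. By (19), the remainder in (24) is $O(\omega^{2+\delta})$. So $V\asymp\omega^2$ while $\omega$ is small.

Hölder's inequality,

$$V^{1+\delta}\le(E_z|g-G|)^\delta\,E_z|g-G|^{2+\delta},$$

together with (18) and (19), now gives

$$\frac{dG}{d\ln z}\asymp|G|+\sqrt\varepsilon. \tag{25}$$

Hence $G=-\sqrt\varepsilon$ at some $z_2\asymp z_\beta$. Below $z_2$, $|G|$ grows geometrically in $\ln(1/z)$ until it reaches a small constant $c_1$ at some $z_3$.

*3. Departure.* Take $\phi=-t^b$. Here $b<1$ because $\lambda>1/2$, and ${\rm Var}_z\phi=\rho\,\Phi^2$ exactly. So $N_\infty=O(\varepsilon/G^2+|G|^\delta)$ on $[z_3,z_2]$.

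Let $z\le z_2/3$ and $\gamma\ge z_2/2$. The three quantities

$$\mu([\gamma,2\gamma])\le KJ(\gamma),\qquad u(z)\,\mu_\phi([\gamma,2\gamma]),\qquad|G-u(z)\Phi|(z+\gamma)$$

are each at most $K|G(z)|(\gamma/z_2)^a$. Summing over octaves, and using $2a<1$, gives $|N_\infty-N_{z_2}|\le Kz/z_2$. Therefore

$$|N_{z_2}|\le K\big(z/z_2+\varepsilon/G^2+|G|^\delta\big).$$

By (25), the right side changes by a bounded factor over an octave, and its integral in $\ln z$ is bounded uniformly in $\varepsilon$. Take $\theta$ to be a multiple of that integral. With $z_+/z_2$ and $c_1$ small constants, the Lemma gives $u\asymp\sqrt\varepsilon\,z_\beta^b=\tau^{-b}$. So

$$-G\asymp(z\tau)^{-b}\ \text{ on }[z_3,z_2],\qquad z_3\asymp1/\tau.$$

*4. Return to real time.* The first estimate in (10) follows from step 1, (18) and (23). The second follows from step 3, (18), (25) and the monotonicity of $C$. It also shows that $C$ cannot reach $q'$ before a time $c\tau$.

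Finally, choose $q''<q'$ such that $\Delta>0$ on $[q'',q)$ at $\beta_d$. Raising the temperature increases $\Delta$. While $S\in[q'',q-c_1]$, Eq. (8) therefore gives $V\ge c$, and (18) gives $J\ge V/4$. So $S\le q''$ at some $z\asymp1/\tau$. Since $(1-e^{-zt})C(t)\le S(z)$, we obtain $C(K\tau)<q'$. ∎

***Fully connected models.*** We now check the static hypotheses in the standard cases.

For the **SK model**, $R=x^2/2$. Lopatto [11] proved that $Q'(\Lambda)\le e^{-\Lambda/2}Q'(0)$ when $h>0$, $\beta^2Q'(0)\le1$ and $\beta^2(1-q_0)>1$. These conditions hold on the de Almeida-Thouless line, since $\beta^2\langle\kappa_2\rangle_0>\beta^2\langle\kappa_2^2\rangle_0=1$. It follows that $q=q_0$ and $\Delta''(q)>0$. So Theorem 2(i) holds at every point of the line with $h>0$, with

$$\lambda=\frac{2\langle\kappa_1^2(1-\kappa_1^2)^2\rangle_0}{\langle(1-\kappa_1^2)^3\rangle_0}.$$

This is the value predicted from soft spins by Sompolinsky and Zippelius [12]. It also confirms the coefficient $1/2$ of $\langle\kappa_3^2\rangle$ in (4), which appears as 2 in the general formula of the preprint of Ref. [2]. At $h=0$, Theorem 2(iii) establishes the exponent $1/2$ without the assumption made in [7].

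For the **Ising $p$-spin model**, $R=x^p/2$ with $p\ge3$ and $h=0$. The system is critical at the highest temperature at which $\Delta$ has a positive zero. The static values of $\lambda$ tabulated in [2] for $p=3,\dots,9$ lie between $0.73$ and $0.75$. Theorems 2 and 3 thus give both relaxation steps and the divergence of $\tau$, with the same exponents for every admissible flip rule.

For **spherical models** in zero field, the dynamics closes on the schematic MCT equation [13]. In suitable time units it reads $S=Q(z+E_zF(C))$, with $Q(\Lambda)=\Lambda/(1+\Lambda)$. Equations (7) and (8) follow directly, with $B=Q'F''/2$. Theorems 2 and 3 therefore hold for these equations as well, and Eq. (5) gives $\lambda=(1-q)^3F''(q)/2$.

In conclusion, two static functions, $\Delta$ and $B$, control the slow equilibrium relaxation through Eq. (8). The rule $\lambda=w_2/w_1$ follows from this equation, and so do the power laws and time scales that earlier derivations assumed or matched. At $\lambda=1$, Eq. (9) extends the leading law of Ref. [4] from $k=3$ to every order. It requires only $B(q)$ and one derivative of the replica symmetric equation, with no enumeration of higher vertices.

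Theorem 3 fixes exponents but not amplitudes. The Potts glass, the random orthogonal model and diluted graphs are not treated here. For them the rule still rests on the argument of Ref. [3].
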